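\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\title{Generic stability of random diffeomorphisms:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zmarrou and Homburg proved that a generic random diffeomorphism with bounded absolutely continuous noise is stable: its stationary densities and their supports change little under perturbation. We give a short proof. A geometric series bounds all stationary densities in $C^k$, locally uniformly in the random diffeomorphism. Having a stationary measure inside a given closed set is therefore a closed condition, and stability holds off the boundaries of countably many such conditions. No spectral perturbation theory is used, and the noise density need only be integrable.

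The method also gives short proofs of their theorems on isolated stationary measures, on smooth dependence on a parameter, and on escape times.
\end{abstract}

\tableofcontents

\section{Introduction}

Picture a circle diffeomorphism with a sink, and let each iterate be followed by a small random rotation. Orbits that start near the sink are trapped in an arc, on which they are distributed according to a stationary density. Now deform the map until the trap leaks. The support of the stationary measure may jump to the whole circle. If there is a second trap, the measure may disappear altogether. Are such events exceptional, in any dimension? How much must one know about the transfer operator to decide this?

The first question is answered by the main theorem of Zmarrou and Homburg \cite[Theorem~1.7]{ZH}: generic random diffeomorphisms are stable. Their proof starts from Doob's description of the stationary measures. It differentiates an integral over a moving domain, with its boundary terms, to show that the transfer operator is compact on $C^k$ and depends continuously on the map in operator norm. The eigenspace for the eigenvalue $1$ is then continued by spectral perturbation theory. Fort's theorem is applied to the supports of the functions in the continued space, a second genericity argument controls the multiplicity of the eigenvalue, and a further lemma recovers the individual densities.

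The aim of this paper is to show that two observations suffice.
\begin{itemize}
\item Up to an error that is arbitrarily small in $\mathcal{L}^1$, the noise density is smooth and vanishes near the boundary of the noise domain. Absorbing the error in a geometric series gives a locally uniform bound on all stationary densities.
\item For a closed set $K$, the random diffeomorphisms having a stationary measure with support in $K$ form a closed set, and the boundary of a closed set is nowhere dense. This single argument excludes both the disappearance of a measure and the explosion of a support.
\end{itemize}

Precise statements are in Sections~\ref{sub_maps} and~\ref{sub_families}; the main result is Theorem~\ref{thm_stable}. Its proof is contained in Sections~\ref{sec_transfer} and~\ref{sec_stable}, one for each observation, and uses no result from \cite{ZH}. Sections~\ref{sec_parameter} and~\ref{sec_escape} are not needed for it. They give short proofs of the theorems of \cite{ZH} on parameter dependence and on escape times. We do not treat decay of correlations or one dimensional endomorphisms, which are also studied in \cite{ZH}.

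Both observations have predecessors. Splitting a Markov kernel into a regular part and a remainder is a classical device, related to Doeblin's condition, see \cite{Doob,MT}. The closest earlier work is that of Bena\"im and Tough \cite[Sections~2 and~3]{BT}. They use the series (\ref{series}) below to prove that the stationary densities of a given random map are $C^k$, under a spectral condition on the remainder. The series is thus not new. What we add is that in the present setting the remainder can be made as small as desired, uniformly over a neighborhood of the map, so that the series yields compactness. Discarding the boundaries of countably many closed sets is the usual argument behind generic continuity theorems such as Fort's \cite{Fort}. For the set of all invariant measures of a deterministic system, generic continuity is proved in \cite{Kry}. Continuity of that kind does not control supports, which is why we build them into the closed sets.

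Finiteness of the number of ergodic stationary measures is known in much greater generality \cite{Doob,Ara,BNNT}. Their supports are studied as minimal invariant sets of set valued maps in \cite{LRR}, where discontinuous changes are shown to be explosions or disappearances. For linear response with additive noise see \cite{GG}, and for recent regularity estimates with noise of bounded variation see \cite{PBN}. The argument in Section~\ref{sec_escape} is an instance of the drift method for Markov chains \cite{MT}.

\subsection{Random diffeomorphisms}\label{sub_maps}

Let $\M$ be a compact $n$-dimensional Riemannian manifold without boundary, with Riemannian measure $m$. Distances are truncated at $1$, so that they are finite also if $\M$ is disconnected. Let $\Delta\subset\mathbb{R}^n$ be the closure of a bounded domain with piecewise smooth boundary. Of this regularity we use only that $\partial\Delta$ has measure zero. Fix a probability measure $d\nu=g(\omega)\,d\omega$ on $\Delta$. In \cite{ZH} the density $g$ is smooth; here it is any integrable density.

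\begin{definition}
A {\em random diffeomorphism} is a $C^\infty$ map $f:\M\times\Delta\to\M$ such that $x\mapsto f(x;\omega)$ is a diffeomorphism for every $\omega$, and $\omega\mapsto f(x;\omega)$ is injective with invertible derivative for every $x$. The space of these maps, with the metrizable topology of uniform convergence of all derivatives, is denoted by $R^\infty(\M)$.
\end{definition}

The condition on $\omega\mapsto f(x;\omega)$ spells out the standing assumption of \cite{ZH} that this map takes $\Delta$ diffeomorphically onto its image.

Drawing $\omega$ independently from $\nu$ at each step gives a Markov chain with transition probabilities $P(x,A)=\nu\{\omega\;|\;f(x;\omega)\in A\}$. A probability measure $\mu$ is {\em stationary} if $\mu(A)=\int P(x,A)\,d\mu(x)$ for all Borel sets $A$. Equivalently, $\mu$ is the image of $\mu\times\nu$ under $f$. In particular its support $E$ satisfies
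\begin{equation}\label{support}
f(E;\supp\nu)=E.
\end{equation}
A stationary measure is {\em ergodic} if $\mu\times\nu^\infty$ is ergodic for the skew product $(x,\omega_1,\omega_2,\ldots)\mapsto(f(x;\omega_1),\omega_2,\ldots)$.

From ergodic theory we take only the following textbook facts, which hold for every continuous random map of a compact metric space \cite{Kif,BH}. The stationary measures form a convex, weak-$*$ compact set, and the ergodic ones are its extreme points. Distinct ergodic measures are mutually singular. Every nonempty compact set $K$ with $f(K;\Delta)\subset K$ contains the support of a stationary measure.

The next statement, from \cite[Theorem~1.3]{ZH}, is proved in Section~\ref{sec_transfer}.

\begin{theorem}\label{thm_finite}
Each $f\in R^\infty(\M)$ has finitely many ergodic stationary measures $\mu_1,\ldots,\mu_r$, and every stationary measure is a convex combination of them. Their densities $\phi_1,\ldots,\phi_r$ are $C^\infty$ on $\M$, and their supports $E_1,\ldots,E_r$ are mutually disjoint.
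\end{theorem}

The following two notions are those of \cite{ZH}.

\begin{definition}
We call $f$ {\em stable} if for every $i$ and every $\varepsilon>0$, each $\tilde f$ sufficiently close to $f$ has a stationary measure whose density is within $\varepsilon$ of $\phi_i$ in the $C^0$ norm and whose support is within $\varepsilon$ of $E_i$ in the Hausdorff metric.
\end{definition}

\begin{definition}
An ergodic stationary measure $\mu$ is {\em isolated} if its support lies in an open set $W$ that satisfies $\overline{f(W;\Delta)}\subset W$ and contains the support of no other ergodic stationary measure.
\end{definition}

Section~\ref{sec_stable} contains the proofs of the next two results, which include \cite[Theorems~1.6 and~1.7]{ZH}.

\begin{theorem}\label{thm_isolated}
Let $\mu$ be isolated, with density $\phi$ and with $W$ as above. Every $\tilde f$ close to $f$ has exactly one stationary measure with support in $W$. It is ergodic, and its density tends to $\phi$ in $C^\infty$ as $\tilde f\to f$.
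\end{theorem}

\begin{theorem}[Generic stability]\label{thm_stable}
There is a countable intersection $\mathcal{G}$ of open and dense subsets of $R^\infty(\M)$ such that every $f\in\mathcal{G}$ is stable.

More precisely, for $f\in\mathcal{G}$ every $\tilde f$ close to $f$ has the same number of ergodic stationary measures as $f$. Suitably numbered, their densities tend to $\phi_i$ in $C^\infty$ and their supports tend to $E_i$ in the Hausdorff metric as $\tilde f\to f$.
\end{theorem}

\subsection{Families of random diffeomorphisms}\label{sub_families}

A family $\{f_a\}$ in $R^\infty(\M)$, with $a$ in an open interval $I$, is {\em smooth} if $f_a(x;\omega)$ is $C^\infty$ in $(a,x,\omega)$.

\begin{theorem}\label{thm_parameter}
Let $\{f_a\}$ be a smooth family and $K\subset\M$ a closed set. Suppose that each $f_a$ has exactly one stationary measure with support in $K$, with density $\phi_a$. Then $(a,x)\mapsto\phi_a(x)$ is $C^\infty$.
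\end{theorem}

By Section~\ref{sec_stable}, the hypothesis holds for $a$ near $a_0$ with $K=\overline W$ if $f_{a_0}$ has an isolated measure. This case is \cite[Theorem~1.10]{ZH}. By Lemma~\ref{lem_local} it also holds near $a_0$ if $f_{a_0}$ is stable, with $K$ a small closed neighborhood of one of the $E_i$.

Now let $E$ be the support of a stationary measure of $f_{a_0}$ and let $W$ be any open neighborhood of $E$. Write $\chi_a(x,\boldsymbol\omega)\le\infty$ for the first time at which the $f_a$-orbit of $x$ with noise sequence $\boldsymbol\omega$ lies outside $W$.

\begin{theorem}\label{thm_escape}
For every $k>0$ there is $C_k>0$ such that, for all $x\in E$ and $a\ne a_0$,
$$
\int\chi_a(x,\boldsymbol\omega)\,d\nu^\infty(\boldsymbol\omega)\ge C_k|a-a_0|^{-k}.
$$
\end{theorem}

Since $m(E)>0$, integration over $x\in W$ gives \cite[Theorem~1.13]{ZH}.

\section{Transfer operators}\label{sec_transfer}

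Let $f\in R^\infty(\M)$. We let the noise density vary, and allow it to change sign. For $h\in\mathcal{L}^1(\Delta)$ and a finite signed measure $\mu$ on $\M$, put
$$
L_h\mu=\int_\Delta f(\cdot;\omega)_*\mu\;h(\omega)\,d\omega .
$$
In the total variation norm, $\|L_h\mu\|\le\|h\|_1\|\mu\|$. The transfer operator of $f$ is $L=L_g$, and $\mu$ is stationary precisely if $L\mu=\mu$. We identify a function $\phi$ with the measure $\phi\,m$.

There are two ways to change variables in $L_h$. Changing the variable $x$ gives, for a function $\phi$,
\begin{equation}\label{in_x}
L_h\phi=\int_\Delta\frac{\phi}{|\det D_xf(\cdot;\omega)|}\circ f(\cdot;\omega)^{-1}\;h(\omega)\,d\omega .
\end{equation}
To change the variable $\omega$, note that $\Phi(x,\omega)=(x,f(x;\omega))$ maps $\M\times\inter\Delta$ diffeomorphically onto an open subset of $\M\times\M$. For $h\in C_c^\infty(\inter\Delta)$, the measure $L_h\mu$ therefore has the density
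\begin{equation}\label{in_omega}
L_h\mu(y)=\int_\M s(x,y)\,d\mu(x),\qquad s=\frac{h}{|\det D_\omega f|}\circ\Phi^{-1}.
\end{equation}
Here $s$ is extended by zero. It is smooth on $\M\times\M$, because it vanishes outside the compact set $\Phi(\M\times\supp h)$.

\begin{proposition}\label{prop_bound}
For $f\in R^\infty(\M)$ and $k\ge0$ there are a neighborhood $\mathcal{N}$ of $f$ and a constant $C$ such that every stationary measure of every $\tilde f\in\mathcal{N}$ has a $C^k$ density with $C^k$ norm at most $C$.
\end{proposition}

\noindent{\sc Proof.}
Choose $\mathcal{N}$ so that, for $\tilde f\in\mathcal{N}$, the derivatives of $\tilde f$ up to order $k+1$ are uniformly bounded and $|\det D_x\tilde f|$, $|\det D_\omega\tilde f|$ are uniformly bounded away from zero. By Cramer's rule and the chain rule, the inverse maps in (\ref{in_x}) and (\ref{in_omega}) then have uniformly bounded derivatives up to order $k$. All operators below belong to some $\tilde f\in\mathcal{N}$, and the constants do not depend on $\tilde f$.

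By (\ref{in_x}) there is $A\ge1$ with $\|L_h\phi\|_{C^k}\le A\|h\|_1\|\phi\|_{C^k}$ for all $h\in\mathcal{L}^1(\Delta)$. Fix $h\in C^\infty_c(\inter\Delta)$ with $\|g-h\|_1\le1/(2A)$ and write
$$
L=S+R,\qquad S=L_h,\quad R=L_{g-h}.
$$
Then $R$ has norm at most $1/2$, both on measures and on $C^k(\M)$. By (\ref{in_omega}) there is $B$ with $\|S\mu\|_{C^k}\le B$ for all probability measures $\mu$. If $\mu$ is stationary, then $\mu-R\mu=S\mu$, so that
\begin{equation}\label{series}
\mu=\sum_{j\ge0}R^jS\mu
\end{equation}
in total variation. The series also converges in $C^k(\M)$, to a function of norm at most $2B$.
\qed

As $k$ is arbitrary, all stationary measures have $C^\infty$ densities.

\begin{corollary}\label{cor_compact}
If $f_j\to f$ and $\psi_j$ is a stationary density of $f_j$, then a subsequence of $(\psi_j)$ converges in $C^\infty$ to a stationary density of $f$.
\end{corollary}

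\noindent{\sc Proof.}
The sequence is bounded in every $C^k(\M)$, so by the Arzel\`a--Ascoli theorem a subsequence converges in $C^\infty$. For continuous $u$, the identity $\int u\psi_j\,dm=\iint u(f_j(x;\omega))\psi_j(x)\,d\nu\,dm$ passes to the limit.
\qed

\noindent{\sc Proof of Theorem~\ref{thm_finite}.}
Distinct ergodic densities are mutually singular, hence at $\mathcal{L}^1$ distance $2$. By Corollary~\ref{cor_compact} with $f_j=f$, there are only finitely many. By the Krein--Milman theorem their convex hull contains all stationary measures.

For a Borel set $A$, the function $P(\cdot,A)$ is continuous. Indeed, by (\ref{in_omega}) it is uniformly within $\|g-h\|_1$ of the continuous function $\int_A s(\cdot,y)\,dm(y)$, and $\|g-h\|_1$ can be taken arbitrarily small. For $i\ne j$ choose $A$ with $\mu_i(A)=1$ and $\mu_j(A)=0$. Stationarity and continuity give $P(\cdot,A)=1$ on $E_i$ and $P(\cdot,A)=0$ on $E_j$. So these sets are disjoint.
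\qed

\begin{remark}\rm
If $\supp\nu=\Delta$, one also recovers the cyclic structure of the supports described in \cite[Theorem~1.3]{ZH}; we will not need it. By (\ref{support}), the open set $O=f(E_i;\inter\Delta)$ is a dense subset of $E_i$. Each of its components contains a set $f(x;\inter\Delta)$, whose volume is bounded below, so there are finitely many. By connectedness, $f(\cdot;\inter\Delta)$ maps each component into a single component. As $f(O;\inter\Delta)$ is dense in $E_i$, this defines a permutation of the components. The union of a cycle is almost surely forward invariant and has positive $\mu_i$-measure, so by ergodicity there is only one cycle.
\end{remark}

\section{Stable random diffeomorphisms}\label{sec_stable}

Say that a measure {\em lives in} a closed set $K$ if its support is contained in $K$. For a stationary measure this means that its density vanishes outside $K$. If a convex combination lives in $K$, so does each measure that occurs in it with positive weight.

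\begin{lemma}\label{lem_local}
Suppose that exactly one ergodic stationary measure of $f$ lives in the closed set $K$, and let $\phi$ be its density.
\begin{itemize}
\item[(i)] If $f_j\to f$ and $\psi_j$ is a stationary density of $f_j$ living in $K$, then $\psi_j\to\phi$ in $C^\infty$.
\item[(ii)] For $\tilde f$ close to $f$, at most one stationary measure of $\tilde f$ lives in $K$. If it exists, it is ergodic.
\end{itemize}
\end{lemma}

\noindent{\sc Proof.}
By Theorem~\ref{thm_finite}, $\phi$ is the only stationary density of $f$ living in $K$. So it is the only possible limit in Corollary~\ref{cor_compact}, which proves (i). Two ergodic densities of $\tilde f$ are at $\mathcal{L}^1$ distance $2$. By (i) they cannot both live in $K$ if $\tilde f$ is close to $f$. Theorem~\ref{thm_finite}, applied to $\tilde f$, now gives (ii).
\qed

\noindent{\sc Proof of Theorem~\ref{thm_isolated}.}
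Put $K=\overline W$. The inclusion $\tilde f(K;\Delta)\subset W$ holds for $\tilde f=f$, and by compactness for all nearby $\tilde f$. Hence some stationary measure of $\tilde f$ lives in $K$, and by (\ref{support}) every such measure has its support in $W$. In particular $\mu$ is the only ergodic stationary measure of $f$ living in $K$. Apply Lemma~\ref{lem_local}.
\qed

\noindent{\sc Proof of Theorem~\ref{thm_stable}.}
Let $\mathcal{K}$ be the countable collection of finite unions of closed balls in $\M$ with rational radii and with centers in a fixed countable dense set. For $K\in\mathcal{K}$ put
$$
\mathcal{A}_K=\{f\in R^\infty(\M)\;|\;\text{some stationary measure of $f$ lives in $K$}\}.
$$
By Corollary~\ref{cor_compact}, $\mathcal{A}_K$ is closed. The boundary of a closed set is closed and has empty interior. Therefore
$$
\mathcal{G}=\bigcap_{K\in\mathcal{K}}\bigl(R^\infty(\M)\setminus\partial\mathcal{A}_K\bigr)
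$$
is a countable intersection of open and dense sets.

Let $f\in\mathcal{G}$, fix $i$, and let $\varepsilon>0$ be smaller than the distance between any two of the supports $E_1,\ldots,E_r$. Choose $K\in\mathcal{K}$ containing $E_i$ and contained in the $\varepsilon$-neighborhood of $E_i$. Then $f\in\mathcal{A}_K$ and $f\notin\partial\mathcal{A}_K$, so $f$ is an interior point of $\mathcal{A}_K$. That is, every $\tilde f$ close to $f$ has a stationary density $\tilde\phi_i$ living in $K$. By Lemma~\ref{lem_local}(i), $\tilde\phi_i\to\phi_i$ in $C^\infty$ as $\tilde f\to f$.

The support $\tilde E_i$ of $\tilde\phi_i$ lies in $K$, hence within $\varepsilon$ of $E_i$. Conversely, take a finite subset of $\{\phi_i>0\}$ that is $\varepsilon$-dense in $E_i$. For $\tilde f$ close to $f$, the density $\tilde\phi_i$ is positive on this finite set, so $E_i$ lies within $\varepsilon$ of $\tilde E_i$. This proves that $f$ is stable.

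For the more precise statement, note that $\tilde\phi_1,\ldots,\tilde\phi_r$ are distinct, and ergodic by Lemma~\ref{lem_local}(ii). It remains to show that there are no others. Suppose that $f_j\to f$ and that each $f_j$ has $r+1$ ergodic densities. Their pairwise products vanish. Corollary~\ref{cor_compact} then yields $r+1$ stationary densities of $f$ with vanishing pairwise products. These are linearly independent, which contradicts Theorem~\ref{thm_finite}.
\qed

\begin{remark}\rm
The last paragraph applies to every $f$, so the number $r$ is upper semicontinuous on $R^\infty(\M)$. It is thus locally constant on an open and dense set: in any nonempty open set, consider a point where $r$ is minimal. Where $r$ is locally constant the ergodic densities vary continuously in $C^\infty$, since $r$ mutually singular convex combinations of $\phi_1,\ldots,\phi_r$ must be these densities themselves. Compare the comment preceding \cite[Theorem~1.7]{ZH}.
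\end{remark}

\begin{remark}\rm
No perturbation of $f$ was constructed. The proof therefore works within any subspace of $R^\infty(\M)$, for instance that of maps with additive noise on a torus. Applied to the closed sets $\{a\;|\;f_a\in\mathcal{A}_K\}$, it shows that in every continuous family the ergodic densities and their supports are continuous in $a$ at all parameters outside a meager set.
\end{remark}

\section{Auxiliary parameters}\label{sec_parameter}

We sum the series (\ref{series}) once more, now treating the parameter as an additional variable.

\medskip
\noindent{\sc Proof of Theorem~\ref{thm_parameter}.}
Fix $k\ge1$ and a compact interval $J\subset I$. Apply (\ref{in_x}), for $f_a$, to a function of $(a,x,y)$ in the variable $y$. This defines an operator on $C^k(J\times\M\times\M)$ of norm at most $A\|h\|_1$, for some $A\ge1$ independent of $h$. Fix $h\in C_c^\infty(\inter\Delta)$ with $\|g-h\|_1\le1/(2A)$, and split the transfer operator of $f_a$ as $L_a=S_a+R_a$, as before. The kernel $s_a(x,y)$ of $S_a$ is smooth in $(a,x,y)$ by (\ref{in_omega}). So $T_a=(\mathrm{id}-R_a)^{-1}S_a$ is an integral operator whose kernel
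$$
t_a(x,\cdot)=\sum_{j\ge0}R_a^j\,s_a(x,\cdot)
$$
is $C^k$ in $(a,x,y)$. Hence $T_a$ is compact on $\mathcal{L}^2(\M)$ and is a $C^k$ function of $a$ in operator norm. It has the same fixed points as $L_a$.

Let $\mathcal{L}^2(K)$ consist of the functions in $\mathcal{L}^2(\M)$ that vanish outside $K$, and define
$$
B_a:\mathcal{L}^2(K)\to\mathcal{L}^2(\M)\times\mathbb{R},\qquad B_a\psi=\Bigl(\psi-T_a\psi,\ \int\psi\,dm\Bigr).
$$
Then $B_a\phi_a=(0,1)$. We claim that $B_a$ is injective. If $B_a\psi=0$, then $L_a\psi=\psi$, so $L_a|\psi|\ge|\psi|$. Equality holds since both sides have the same integral. The positive and negative parts of $\psi$ are thus fixed by $L_a$, and by hypothesis they are multiples of $\phi_a$. Now $\int\psi\,dm=0$ gives $\psi=0$.

Moreover, $B_a$ is bounded below. Otherwise there are unit vectors $\psi_j$ with $B_a\psi_j\to0$, and by compactness of $T_a$ a subsequence converges to a unit vector in the kernel of $B_a$. Therefore $B_a^*B_a$ is invertible, and
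$$
\phi_a=(B_a^*B_a)^{-1}B_a^*(0,1)
$$
is a $C^k$ function of $a$ with values in $\mathcal{L}^2(K)$. Finally, $\phi_a(y)=\int t_a(x,y)\phi_a(x)\,dm(x)$ is the inner product of two $\mathcal{L}^2$-valued $C^k$ functions of $(a,y)$, so it is $C^k$ in $(a,y)$. As $k$ and $J$ are arbitrary, the theorem follows.
\qed

\section{Escape times}\label{sec_escape}

In one step the distance to $E$ grows by at most a bounded factor, while with probability close to one it drops to zero. This makes any power of the distance a suitable drift function, and the conditionally stationary measures of \cite[Sections~5 and~6]{ZH} are not needed.

\medskip
\noindent{\sc Proof of Theorem~\ref{thm_escape}.}
Write $\rho(x)$ for the distance from $x$ to $E$, and $\eta=|a-a_0|$. By (\ref{support}) for $f_{a_0}$, and since $f_a(x;\omega)$ is Lipschitz in $(a,x)$, there is $\Lambda\ge1$ such that
$$
\rho(f_a(x;\omega))\le\Lambda\max\{\rho(x),\eta\}
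$$
for all $x\in\M$, $\omega\in\supp\nu$ and $a$ near $a_0$. The transition probability $P_a(x,\M\setminus E)$ is continuous in $(a,x)$, by the argument in the proof of Theorem~\ref{thm_finite}. It vanishes for $a=a_0$ and $x\in E$. Choose $\delta>0$ so small that $\{\rho<\delta\}\subset W$ and that, whenever $\rho(x)<\delta$ and $\eta<\delta$, the above inequality holds and $P_a(x,\M\setminus E)\le\Lambda^{-k}$. For such $x$ and $a$,
\begin{equation}\label{drift}
\int_\Delta\rho(f_a(x;\omega))^k\,d\nu(\omega)\le\max\{\rho(x),\eta\}^k\le\rho(x)^k+\eta^k .
\end{equation}

Let $0<\eta<\delta$ and let $(x_j)$ be the random $f_a$-orbit of a point $x_0\in E$. Let $\tau\le\chi_a$ be the first time with $\rho(x_j)\ge\delta$. Summing (\ref{drift}) over the steps before $\min\{j,\tau\}$ gives
$$
\delta^k\,\mathbb{P}(\tau\le j)\le\mathbb{E}\,\rho(x_{\min\{j,\tau\}})^k\le\eta^k\,\mathbb{E}\tau .
$$
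If $\mathbb{E}\tau=\infty$ there is nothing to prove. Otherwise let $j\to\infty$ to obtain $\mathbb{E}\chi_a\ge\mathbb{E}\tau\ge\delta^k\eta^{-k}$. For $\eta\ge\delta$ the same bound holds because $\chi_a\ge1$. So $C_k=\delta^k$ will do.
\qed

\end{document}
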